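\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The threshold for chaos in generalised $N$-centre problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A particle moves on a complete orientable surface $M$ under the attraction of $N$ centres of orders $\al_j\in[1,2)$, with energy above the supremum of the potential. Bolotin and Kozlov suggested that the motion is chaotic as soon as $\sum\al_j>2\chi(M)$. We prove this, and show that the inequality is optimal, in every case other than the sphere with exactly three centres. We obtain a compact collision-less invariant set with positive entropy and exponentially many periodic orbits, with no assumption on the curvature or on the ends of $M$. In particular, two centres in the plane and four centres on the sphere are enough, unless they are all Newtonian. For three centres on the sphere we prove the conjecture in a range of exponents which includes $\al_1>1$, $\al_2+\al_3>3$. We also show that one singularity of arbitrarily small order on a torus forces chaos, which answers another question of Bolotin and Kozlov.
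\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The planar $N$-centre problem is the equation
\begin{equation}\label{eq:flat}
\ddot x=-\sum_{j=1}^N\frac{m_j(x-c_j)}{|x-c_j|^{\al_j+2}},\qquad x\in\R^2,\quad m_j>0.
\end{equation}
A centre is \emph{Newtonian} if $\al_j=1$. With Newtonian centres, \eqref{eq:flat} is integrable for $N\le2$ and chaotic at all positive energies for $N\ge3$ \cite{Bol,KK}. The cause is topological, so one can replace the plane by a surface and prescribe the potential only near the centres. In this setting, with $\al_j\in[1,2)$, Baranzini and Canneori \cite{BC} found infinitely many collision-less periodic orbits on the Euclidean plane for $N\ge3$, on the sphere for $N\ge5$, and in positive genus for $N\ge1$. Under curvature assumptions they also obtained a conjugation with a shift. Our aim is to find the exact condition on the surface and on the exponents which forces chaos.

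\subsection{Problem setting}

Let $(M,g)$ be a connected, orientable, complete, smooth Riemannian surface without boundary. We put $\chi(M)=-\infty$ if $M$ has infinite type. Fix $N\ge1$ points $c_1,\dots,c_N$ and let $\widehat M=M\setminus\{c_1,\dots,c_N\}$. The potential $V\in C^2(\widehat M)$ is bounded from above, and near $c_j$ it has the form
\begin{equation}\label{eq:V}
V(q)=-\frac{f_j(q)}{d_g(q,c_j)^{\al_j}}+W_j(q),
\end{equation}
where $f_j,W_j$ are smooth and $f_j(c_j)>0$. Except in Theorem \ref{thm:weak}, we assume $1\le\al_j<2$. We study the equation $\frac{D}{dt}\dot u=-\nabla V(u)$ on the energy level
\[
\mathcal E_h=\Big\{(q,v)\in T\widehat M:\ \tfrac12|v|_g^2+V(q)=h\Big\},\qquad h>\sup V.
\]

\begin{defn}\label{def:chaos}
A possibly incomplete flow is \emph{chaotic} if it has a compact invariant set which has positive topological entropy and contains, for some $c>0$ and all large $T$, at least $e^{cT}$ periodic orbits of period at most $T$.
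\end{defn}

A compact subset of $\mathcal E_h$ stays away from the centres. Hence a chaotic energy level carries infinitely many geometrically distinct, periodic, collision-less solutions.

\subsection{Periodic orbits and chaotic invariant sets}

For closed $M$, Bolotin and Kozlov \cite{BK1} proved that the inequality
\begin{equation}\label{eq:threshold}
\sum_{j=1}^N\al_j>2\chi(M)
\end{equation}
rules out first integrals on $\mathcal E_h$ which are polynomial in the momenta. In \cite[Section 1]{BK} they suggest that it also forces chaotic trajectories. Our main result confirms this, for open surfaces too, with one case set aside.

\begin{thm}\label{thm:main}
Assume \eqref{eq:threshold}, and assume $N\ne3$ if $M$ is a sphere. Then $\mathcal E_h$ is chaotic for every $h>\sup V$. Explicitly, this holds when:
\begin{itemize}
\item $M$ is homeomorphic to $\R^2$ and $N\ge2$, except for $N=2$ with both centres Newtonian;
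\item $M$ is a sphere and $N\ge4$, except for $N=4$ with all centres Newtonian;
\item $M$ is any other surface and $N\ge1$.
\end{itemize}
\end{thm}

For example, the two-centre problem \eqref{eq:flat} becomes chaotic at every positive energy as soon as one exponent is raised above $1$. The list cannot be enlarged.

\begin{prop}\label{prop:sharp}
Fix a topological surface $M$ and exponents $\al_j\in[1,2)$ for which \eqref{eq:threshold} fails. If $M$ is a sphere and $N=3$, assume also $\sum\al_j=4$. Then there are $g$, $V$ and $h>\sup V$ such that $\mathcal E_h$ contains no compact invariant set of positive entropy.
\end{prop}

Bolotin and Kozlov also ask whether one singularity of order $\al\in(\frac12,1)$ on a torus forces positive entropy \cite[Section 3]{BK}. It does, and so does any weaker one.

\begin{thm}\label{thm:weak}
If $M$ is a torus, $N\ge1$ and $\al_j\in(0,2)$, then $\mathcal E_h$ is chaotic for every $h>\sup V$.
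\end{thm}

In the case left out of Theorem \ref{thm:main} our result is partial.

\begin{thm}\label{thm:three}
Let $M$ be a sphere, $N=3$, $\al_1\le\al_2\le\al_3$ and $\al_1+\al_2+\al_3>4$. Then $\mathcal E_h$ is chaotic for every $h>\sup V$ in each of the following cases:
\begin{enumerate}[label=\alph*)]
\item $\al_1>1$ and $\al_2+\al_3>3$;
\item $\al_2+2\al_3>5$;
\item $(\al_1,\al_2,\al_3)$ is componentwise at least $(\frac43,\frac43,\frac43)$, $(1,\frac32,\frac32)$ or $(1,\frac43,\frac53)$.
\end{enumerate}
In particular, $\al_1+\al_2+\al_3\ge\frac{13}3$ is sufficient.
\end{thm}

Condition a) tends to \eqref{eq:threshold} as $\al_1\to1$, and the three triples in c) lie on the threshold. We do not know whether the conjecture holds for the remaining triples, all of which satisfy $4<\sum\al_j<\frac{13}3$.

\subsection{Conjugation, and comparison with earlier work}

We recall Katok's horseshoe theorem (\cite{Kat}, \cite[Theorem S.5.9]{KM}; see \cite{LY,LS} for flows). \emph{If a smooth nowhere vanishing vector field on a three-manifold has a compact invariant set $\Lambda$ of positive entropy, then every neighbourhood of $\Lambda$ contains a hyperbolic horseshoe.} The theorem is usually stated on closed manifolds, but the horseshoe shadows orbits in the support of a measure carried by $\Lambda$, so only a neighbourhood of $\Lambda$ is involved. We use it only for the next statement, in which the curvature assumptions of \cite{BC} no longer appear.

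\begin{cor}
In Theorems \ref{thm:main}, \ref{thm:weak} and \ref{thm:three}, assume that $V$ is smooth on $\widehat M$. Then every $\mathcal E_h$ with $h>\sup V$ contains a compact hyperbolic set on which a first return map is topologically conjugate to a Bernoulli shift.
\end{cor}

The strongest earlier criterion known to us is that of Bolotin and Kozlov \cite[Theorems 2.1 and 3.1]{BK}. They round each $\al_j$ down to a number in the sequence $2-\frac2k=0,1,\frac43,\frac32,\dots$, and obtain a chaotic set when the rounded exponents satisfy \eqref{eq:threshold}. This gives nothing for two centres in the plane, or four on the sphere, when all exponents are below $\frac43$. It gives nothing for three centres on the sphere when $\al_2<\frac43$, and it ignores singularities of order less than $1$. The results of \cite{Cas,BC} need more centres than ours, but they prescribe the homotopy classes of the orbits, whereas our classes depend on $g$, $V$ and $h$. For two centres of order $2$, see \cite{BC2}.

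From \cite{BK} we take the description of the centres as cone points and the use of branched coverings. The reduction of geodesics to submodular chains is due to Bangert \cite{Ban}, and minimisation under constraints which turn out to be inactive follows Mather \cite{Mat} and Angenent \cite{Ang}. On a smooth torus it is known that gaps between minimal geodesics produce entropy \cite{BR,GK,Sch}. Smoothing the singularities and quoting these results would not suffice, since the orbits might cross the smoothed region. The duality between closed forms and shortest loops is standard in the theory of the stable norm, see \cite{Mas}. We combine it with a theorem of Borsuk--Ulam type to keep a closed geodesic away from cone points of very large angle; we have not seen this argument elsewhere.

\subsection{Outline of the paper}

Section \ref{sec:cones} describes the Jacobi--Maupertuis metric near the centres. Section \ref{sec:var} gives a variational criterion for chaos, which we verify on discs in Section \ref{sec:disc} and on tori in Section \ref{sec:torus}. In Section \ref{sec:sphere} we find suitable discs in cyclic coverings of a sphere. The main results are deduced in Section \ref{sec:proofs}.

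\section{Geometric framework and cone surfaces}\label{sec:cones}

Up to a time change, solutions of energy $h$ are the geodesics of the Jacobi--Maupertuis metric $G=(h-V)g$. On a compact set this time change is bounded above and below, so it does not affect Definition \ref{def:chaos}. From now on we work with geodesics, and $\ell$ denotes length.

\begin{defn}
A \emph{cone surface} is a connected oriented surface $Y$ with a closed discrete set of \emph{cone points} and a $C^2$ metric $G$ on their complement $Y^*$. Near each cone point we require, in a complex coordinate,
\begin{equation}\label{eq:cone}
G=\mu(w)\,|w|^{\theta/\pi-2}|dw|^2,\qquad \mu>0\text{ continuous},\qquad |w|\,|\nabla\mu(w)|\to0\ \text{ as }w\to0,
\end{equation}
and we require the length distance on $Y$ to be complete. The number $\theta>0$ is the \emph{angle}. A cone point is a \emph{tip} if $\theta<2\pi$, and a \emph{sharp tip} if $\theta<\pi$. We allow $Y$ to be a closed disc bounded by a closed geodesic of $Y^*$; otherwise $Y$ has no boundary.
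\end{defn}

In the polar coordinates $\rho=\mathrm{const}\cdot|w|^{\theta/2\pi}$ and $\vt=\frac{\theta}{2\pi}\arg w\in\R/\theta\Z$ we have, as quadratic forms,
\begin{equation}\label{eq:polar}
G=(1+o(1))(d\rho^2+\rho^2d\vt^2)\qquad\text{as }\rho\to0.
\end{equation}
Such coordinates also exist at a regular point, with $\theta=2\pi$. By the Hopf--Rinow theorem, closed balls of $Y$ are compact and shortest paths exist.

\begin{lem}\label{lem:jacobi}
Let $\al_j\in(0,2)$. Then $(M,G)$ is a cone surface with angle $\theta_j=(2-\al_j)\pi$ at $c_j$. On a branched covering, a point of local degree $k$ over $c_j$ has angle $k\theta_j$. If $k\theta_j=2\pi$, the pulled back metric is smooth at this point, which we then regard as regular.
\end{lem}

\begin{proof}
Completeness follows from $G\ge(h-\sup V)g$. Write $g=\lambda|dz|^2$ in an isothermal coordinate centred at $c_j$. The smooth function $S=d_g(\cdot,c_j)^2=\lambda(0)|z|^2+O(|z|^3)$ solves $S_zS_{\bar z}=\lambda S$. Suppose that its Taylor series contains a term $az^n$ with $a\ne0$, and take $n\ge3$ minimal. Comparing the coefficients of $z^n$ gives $na\lambda(0)=a\lambda(0)$, which is absurd. So the series is divisible by $z\bar z$, and $S/|z|^2$ is smooth and positive. Therefore
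\[
G=(\lambda_1+|z|^{\al_j}\lambda_2)\,|z|^{-\al_j}|dz|^2
\]
with $\lambda_1,\lambda_2$ smooth and $\lambda_1(0)>0$. Substituting $z=w^k$ gives \eqref{eq:cone} with $\theta=k\theta_j$. If $k\theta_j=2\pi$, the result is $k^2\big(\lambda_1(w^k)+|w|^{2k-2}\lambda_2(w^k)\big)|dw|^2$, which is smooth.
\end{proof}

A geodesic through such a regular point projects to a collision solution. The next definition takes care of this.

\begin{defn}
A cone surface $Y$ is \emph{chaotic} if, for every closed discrete set $R\subset Y$, the geodesic flow of $Y^*\setminus R$ is chaotic.
\end{defn}

\begin{lem}\label{lem:cover}
Let $Y'$ be a covering of $Y$ branched at most over cone points, with the pulled back metric, or a disc with geodesic boundary in such a covering. If $Y'$ is chaotic, then so is $Y$.
\end{lem}

\begin{proof}
Given $R$, remove from $Y'$ the preimages of $R$ and of the cone points of $Y$. The projection of unit tangent bundles is then locally injective and commutes with the flows. On a compact invariant set its fibres have bounded cardinality. Hence it preserves the entropy \cite[Theorem 17]{Bow} and the exponential growth of periodic orbits.
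\end{proof}

\begin{lem}\label{lem:tips}
No locally shortest curve passes through a tip. Moreover, let $\Sigma$ be a shortest arc issuing from a sharp tip, and cut the surface along $\Sigma$, so that the tip becomes a corner $v$. Then, in the cut surface or in any covering of it:
\begin{enumerate}[label=\roman*)]
\item no locally shortest curve passes through $v$;
\item if $p_r^\pm$ are the points at distance $r$ from $v$ on the two banks of $\Sigma$, then for every small $r$ there is $\eta>0$ such that
\[
d(p_r^+,z)+d(p_r^-,z)\le2d(v,z)-\eta\qquad\text{whenever }d(v,z)\ge1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:polar}, two points with $\rho=r$ near a tip are joined by a path of length at most $2r\sin(\theta/4)+o(r)$. A path joining them through the tip has length at least $2r-o(r)$. This proves the first assertion.

Parametrise $\Sigma$ by the distance $t\sim\rho$ from the tip. The angular momentum $J=G(\dot\Sigma,\partial_\vt)$ is $O(\rho)$, and $\dot J=\frac12\partial_\vt\log\mu=o(1)$. Thus $J=o(\rho)$, so near the tip $\Sigma$ is a graph $\vt=f(\rho)$ with $\rho f'(\rho)\to0$. Replacing $\vt$ by $\vt-f(\rho)$ preserves \eqref{eq:polar} and identifies a neighbourhood of $v$ with the convex sector $0\le\vt\le\theta$. Now i) follows as before, with $\sin(\theta/2)$ in place of $\sin(\theta/4)$.

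If $z$ has coordinates $(Lr,\vt)$, then
\[
d(p_r^+,z)+d(p_r^-,z)-2d(v,z)\le-r\big(\cos\vt+\cos(\theta-\vt)-O(1/L)\big)+o(r),
\]
and $\cos\vt+\cos(\theta-\vt)\ge2\cos^2(\theta/2)>0$. Fixing $L$ large and then $r$ small, we get ii) on the arc $\rho=Lr$. It extends to the points beyond this arc, since a shortest path from $v$ to any of them crosses it.
\end{proof}

\section{The variational framework}\label{sec:var}

\subsection{Submodular functions}

A function $H$ of two real variables is \emph{submodular} if
\[
H(x,y)+H(x',y')\le H(x,y')+H(x',y)\qquad\text{for }x\le x',\ y\le y'.
\]
If $H_0,\dots,H_{q-1}$ are submodular, the \emph{action} $A(x)=\sum_iH_i(x_i,x_{i+1})$ of a chain $x=(x_0,\dots,x_q)$ satisfies
\begin{equation}\label{eq:lattice}
A(x\wedge x')+A(x\vee x')\le A(x)+A(x'),
\end{equation}
where $\wedge$ and $\vee$ are the termwise minimum and maximum. Hence the least action of a chain with given ends is a submodular function of the ends. For a single submodular $H$ we also have
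\begin{equation}\label{eq:cyclic}
\sum_{i=0}^{q-1}H(x_i,x_{i+1})\ge\sum_{i=0}^{q-1}H(x_i,x_i)\qquad\text{if }x_q=x_0.
\end{equation}
Indeed, if $x_i$ is the largest term, then $H(x_{i-1},x_i)+H(x_i,x_{i+1})\ge H(x_{i-1},x_{i+1})+H(x_i,x_i)$, and induction applies.

Given continuous submodular functions $(H_i)_{i\in\Z}$ on $[0,1]^2$, we call $x\in[0,1]^\Z$ a \emph{minimal configuration} if its action cannot be lowered by changing finitely many terms within $[0,1]$.

\begin{lem}\label{lem:periodic}
If $H_{i+q}=H_i$ for all $i$, there is a minimal configuration of period $q$.
\end{lem}

\begin{proof}
Let $\bar H(x_0,x_q)$ be the least action over one period. Take a chain realising $\min_x\bar H(x,x)$ and repeat it. The result is minimal by \eqref{eq:cyclic} applied to $\bar H$.
\end{proof}

\subsection{Cutting along a geodesic}\label{sec:cut}

Let $Y$ be a cone surface whose cone points are all tips. We consider two situations.
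\begin{enumerate}[label=(\Alph*)]
\item $Y$ is a plane or a closed disc, and $\Sigma$ is a shortest arc between two sharp tips.
\item $Y$ is a torus, possibly with finitely many punctures, and $\Sigma\subset Y^*$ is a non-separating simple closed geodesic with a base point.
\end{enumerate}
Rescale so that $\ell(\Sigma)=1$, and parametrise $\Sigma$ by arc length on $[0,1]$. Cutting $Y$ along $\Sigma$ gives an annulus, possibly punctured. Let $P$ be the infinite cyclic covering which unwinds this annulus, $\tau$ a generator of its deck group, and $d$ its length distance, which is complete. Let $a,b\colon[0,1]\to\partial P$ be lifts of the two banks of $\Sigma$. We put
\[
H_s(x,y)=d\big(a(x),\tau^sb(y)\big),\qquad s\in\Z.
\]
In case (A) we only use those $s$ for which the arcs $a$ and $\tau^sb$ are disjoint.

A shortest path from $a(x)$ to $\tau^sb(y)$ is a geodesic which, apart from its ends, meets neither the tips nor $\partial P$. Indeed, Lemma \ref{lem:tips} excludes tips and corners. If the path touched a smooth part of $\partial P$, it would be tangent to it. It would then lie in a single boundary geodesic, and none of these meets both $a$ and $\tau^sb$.

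Topologically, $P$ is a subset of a closed disc, with $\partial P$ in the boundary circle. If $p_1,\dots,p_4\in\partial P$ are in cyclic order, every path from $p_1$ to $p_3$ meets every path from $p_2$ to $p_4$, so
\begin{equation}\label{eq:cross}
d(p_1,p_4)+d(p_2,p_3)\le d(p_1,p_3)+d(p_2,p_4).
\end{equation}
The arcs $a$ and $\tau^sb$ run along the circle in opposite directions. Hence $H_s$ is submodular. It is also $1$-Lipschitz in each variable.

\subsection{A criterion for chaos}

\begin{prop}\label{prop:criterion}
Fix integers $j\ne j'$ and $j''$. Let $\mathcal S$ be the set of sequences $s=(s_i)_{i\in\Z}$ with $s_i\in\{j,j'\}$ for $i$ even and $s_i=j''$ for $i$ odd. Suppose that, for every $s\in\mathcal S$, all minimal configurations of $(H_{s_i})$ lie in $(0,1)^\Z$. Then $Y$ is chaotic.
\end{prop}

\begin{proof}
\emph{Step 1: minimal paths are geodesics.} An \emph{$s$-path} is a sequence $\gamma=(\gamma_i)$ of paths in $P$, where $\gamma_i$ goes from $a(x_i)$ to $\tau^{s_i}b(x_{i+1})$, for some $x\in[0,1]^\Z$. Its pieces project to one continuous curve in $Y$. We call $\gamma$ \emph{minimal} if it cannot be shortened, as an $s$-path, by changing finitely many pieces. Equivalently, $x$ is minimal and each $\gamma_i$ is a shortest path. Let $\mathcal X$ be the set of pairs $(s,\gamma)$ with $s\in\mathcal S$ and $\gamma$ minimal, the pieces being parametrised on $[0,1]$ with constant speed. By the Ascoli--Arzel\`a theorem, $\mathcal X$ is compact in the product topology.

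By hypothesis, consecutive pieces of a minimal path meet at a regular point of $\Sigma$, from opposite sides. A corner there could be cut by a short geodesic crossing $\Sigma$ once, and this would give a shorter $s$-path. So $\gamma$ projects to a geodesic of $Y^*$. This geodesic meets $\Sigma$ exactly at the junctions, and transversally. Its unit velocity $v(s,\gamma)$ at the start of $\gamma_0$ depends continuously on $(s,\gamma)$ and determines $(s,\gamma)$.

\emph{Step 2: paths through a given point.} Fix $t\in\Z$ and $p\in P$. Let $(s,\gamma)\ne(s',\gamma')$ be elements of $\mathcal X$ such that $s_t=s_t'$ and both $\gamma_t$ and $\gamma_t'$ contain $p$. By uniqueness of geodesics the two paths cross transversally at $p$. Say that $\gamma'$ passes there from the right of $\gamma$ to its left.

Let $i>t$ be the first index, if any, with $s_i\ne s_i'$. Then $\gamma_l$ and $\gamma_l'$ have no further meeting point for $t\le l\le i$. Otherwise we could exchange the portions of $\gamma$ and $\gamma'$ between $p$ and that point. This gives an $s$-path and an $s'$-path without changing the total length. Both would be minimal and have a corner at $p$, against Step 1.

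Each $\gamma_l$ divides the disc into a left and a right part, and these parts match at the junctions. So $\gamma_i'$ lies on the left of $\gamma_i$. Therefore $s_i'$ labels the left one of the two arcs $\tau^jb$, $\tau^{j'}b$, as seen from $a$. If we order the symbols $j,j'$ accordingly, then $(s'_l)_{l>t}\ge(s_l)_{l>t}$ lexicographically. The same argument works backwards, after translating each piece by a power of $\tau$ so that it ends on $b$. It gives $(s'_{t-1},s'_{t-2},\dots)\ge(s_{t-1},s_{t-2},\dots)$ for a second fixed ordering of the symbols. Thus the pairs (past, future) of the paths through $p$ form a totally ordered subset of the product of two lexicographic orders.

\emph{Step 3: avoiding $R$.} Let $R\subset Y$ be closed and discrete. All pieces of minimal paths lie in a compact subset of $P$, which contains a finite number $L$ of points over $R$. A \emph{block} is a word $s_0\dots s_{2n-1}$ with $s\in\mathcal S$; there are $2^n$ blocks. Call a triple of blocks $(A,B,C)$ \emph{bad} if there is $(s,\gamma)\in\mathcal X$ such that $s_{-2n}\dots s_{4n-1}=ABC$ and one of $\gamma_0,\dots,\gamma_{2n-1}$ passes over $R$.

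A totally ordered subset of the product of two ordered sets of size $2^n$ has fewer than $2^{n+1}$ elements. By Step 2, each $B$ is therefore the middle block of at most $2nL\cdot2^{n+1}$ bad triples. So the proportion of bad triples is at most $4nL2^{-n}$. Fix $n$ large and choose four blocks $A_0,A_1,B,C$ independently at random. With positive probability $A_0\ne A_1$ and none of the six triples $(A_k,B,C)$, $(B,C,A_k)$, $(C,A_k,B)$ is bad. Fix such a choice. Let $\mathcal X'\subset\mathcal X$ consist of the pairs such that every word $s_{6nl}\dots s_{6n(l+1)-1}$, $l\in\Z$, is $A_0BC$ or $A_1BC$. The corresponding geodesics avoid $R$.

\emph{Step 4: conclusion.} The shift by $6n$ places is a homeomorphism of the compact space $\mathcal X'$, and it factors to the full shift on two symbols. By Lemma \ref{lem:periodic}, every periodic sequence lifts to a periodic point of the same period. In particular the factor map is onto. Form the suspension of $\mathcal X'$ with roof function $\sum_{i=0}^{6n-1}\ell(\gamma_i)$, and let $T_0$ be the maximum of the roof. The suspension has entropy at least $T_0^{-1}\log2$, and at least $2^q/q$ periodic orbits of period at most $qT_0$. The map $v$ extends to a continuous equivariant map from the suspension to the unit tangent bundle of $Y^*\setminus R$. It is at most $6n$-to-one, because $v(s,\gamma)$ must be one of the last $6n$ crossings of $\Sigma$. As in Lemma \ref{lem:cover}, its image satisfies Definition \ref{def:chaos}.
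\end{proof}

\section{Discs with two sharp tips}\label{sec:disc}

\begin{prop}\label{prop:disc}
Let the cone surface $Y$ be a plane or a closed disc. If all its cone points are tips and at least two are sharp, then $Y$ is chaotic.
\end{prop}

The geodesics we construct turn many times around two tips, pass between them, and then turn about as many times in the opposite direction.

\begin{proof}
Let $\Sigma$ be a shortest arc between two sharp tips. It is simple and avoids $\partial Y$ and the other tips, so we are in case (A). Parametrise the boundary line of $P$ over $\Sigma$ by arc length, $\beta\colon\R\to\partial P$, so that the corners are at the integers and
\[
\tau\beta(t)=\beta(t+2),\qquad a(x)=\beta(x),\qquad b(y)=\beta(-y).
\]
Put $D(x,t)=d(\beta(x),\beta(t))$, so that $H_s(x,y)=D(x,2s-y)$. For fixed $x$, the function $t\mapsto D(x,t)-D(0,t)$ is bounded. By \eqref{eq:cross} it is monotone for $t>|x|$ and for $t<-|x|$. Let $B_\pm(x)$ be its limits as $t\to\pm\infty$. Lemma \ref{lem:tips} gives $r\in(0,1)$ and $\eta>0$ with
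\begin{equation}\label{eq:busemann}
B_\pm(c-r)+B_\pm(c+r)-2B_\pm(c)\le-\eta\qquad\text{for }c=0,1.
\end{equation}

We apply Proposition \ref{prop:criterion} with $j=m$, $j'=m+1$, $j''=-m$ and $m$ large. Let $x$ be a minimal configuration. The numbers $-s_{i-1}$ and $s_i$ have the same sign and modulus at least $m$. If $x_i=0$, we move it to $r$. By submodularity, the change of the action is at most what it would be if $x_{i-1}=x_{i+1}=0$, namely
\[
D(-r,-2s_{i-1})-D(0,-2s_{i-1})+D(r,2s_i)-D(0,2s_i).
\]
If $x_i=1$, we move it to $1-r$. The change is at most what it would be if $x_{i-1}=x_{i+1}=1$, namely
\[
D(1+r,3-2s_{i-1})-D(1,3-2s_{i-1})+D(1-r,2s_i-1)-D(1,2s_i-1).
\]
By \eqref{eq:busemann}, both quantities are negative for large $m$. Hence $0<x_i<1$.
\end{proof}

\section{Tori with a tip or a puncture}\label{sec:torus}

\begin{prop}\label{prop:torus}
Let $T$ be a torus, $o\in T$, and let $Y$ be a cone surface whose cone points are all tips. Suppose that either $Y=T$ and $o$ is a tip, or $Y=T\setminus\{o\}$. Then $Y$ is chaotic.
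\end{prop}

Here there are no corners to repel the minimisers. They are replaced by the following lemma.

\begin{lem}\label{lem:trap}
Let $H$ be submodular on $[0,1]^2$ and $1$-Lipschitz in each variable. Put $F(x)=H(x,x)$ and assume $\min F<\min\{F(0),F(1)\}$. Then there is $\ve>0$ such that, if $\|H_i-H\|_\infty\le\ve$ for all $i$, every minimal configuration of $(H_i)$ lies in $(0,1)^\Z$.
\end{lem}

\begin{proof}
By symmetry it is enough to exclude the value $1$. Normalise $\min F=0$ and let $c<1$ be the largest zero of $F$. Choose $\delta\in(0,1-c)$ with $8\delta<F(1)$, and put $\ve=\frac18\min_{[c+\delta,1]}F>0$.

Let $x$ be minimal, and suppose that $x_p,\dots,x_q$ all exceed $c+\delta$. For any $u\in[0,1]$,
\[
H(u,x_p)-H(u,c)\ge H(c,x_p)-2(u-c)^+.
\]
This follows from submodularity if $u\le c$, and from the Lipschitz bound otherwise. A similar inequality holds at $x_q$. Apply \eqref{eq:cyclic} to $(c,x_p,\dots,x_q,c)$. We find that replacing $x_p,\dots,x_q$ by $c$ lowers the action of $H$ by at least
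\[
\sum_{i=p}^qF(x_i)-2(x_{p-1}-c)^+-2(x_{q+1}-c)^+.
\]
Passing from $H$ to $(H_i)$ alters this gain by at most $2(q-p+2)\ve\le\frac12\sum_{i=p}^qF(x_i)$. Minimality gives
\[
\sum_{i=p}^qF(x_i)\le4(x_{p-1}-c)^++4(x_{q+1}-c)^+.
\]
So the runs of terms above $c+\delta$ have bounded length. For a maximal run the right-hand side is at most $8\delta<F(1)$, and hence no term equals $1$.
\end{proof}

Let $\Sigma$ be a shortest loop of $Y$ among those which are not contractible in $T$. It exists, because all these loops meet the compact complement of an open disc around $o$. It is a geodesic of $Y^*$ by Lemma \ref{lem:tips}. It is simple, since otherwise it would split into two shorter loops, one of them non-contractible. Rescale so that $\ell(\Sigma)=1$.

Let $\widetilde Y$ be the preimage of $Y$ in the universal covering $\R^2$ of $T$. Let $\sigma_n\colon\R\to\widetilde Y$, $n\in\Z$, be the consecutive lifts of $\Sigma$, obtained from $\sigma_0$ by the powers of one deck transformation. They minimise length between any two of their points. Indeed, a path from $\sigma_0(x)$ to $\sigma_0(x+q)$, with $q$ a positive integer, projects to a loop of degree $q$ in a cylinder. After a small perturbation this loop splits into simple loops, at least $q$ of them non-contractible, so its length is at least $q$.

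It follows that a shortest path from $\sigma_0$ to $\sigma_m$ meets each of $\sigma_0,\dots,\sigma_m$ exactly once. Thus $K_m(x,y)=d(\sigma_0(x),\sigma_m(y))$ is the least action $\sum K(x_i,x_{i+1})$ of a chain $x=x_0,\dots,x_m=y$, where $K=K_1$. The functions $K_m$ are submodular, $1$-Lipschitz in each variable, and invariant under $(x,y)\mapsto(x+1,y+1)$. Consider the $1$-periodic functions $F_{m,j}(x)=K_m(x,x+j)$.

\begin{lem}\label{lem:osc}
There is $\eta>0$ such that $\osc F_{m,j}\ge\eta$ for all integers $m\ge2$ and $0\le j\le m$.
\end{lem}

\begin{proof}
We first bound the steps of some minimising chains from $x$ to $x+j$. Let $k\in\{0,1\}$ and let $u_0$ minimise the periodic function $t\mapsto K(t,t+k)$. By \eqref{eq:cyclic}, the chain $u_i=u_0+ki$ is minimising. By \eqref{eq:lattice}, a minimising chain whose ends lie below, or above, those of $u$ remains minimising after truncation by $u$. Truncate from above with $k=1$, $u_0\in[x,x+1)$, and from below with $k=0$, $u_0\in(x-1,x]$. This gives a minimising chain with $|x_1-x_0|\le2$. Symmetrically, there is one with $|x_m-x_{m-1}|\le2$.

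Fix a lift $\tilde o$ of $o$ between $\sigma_0$ and $\sigma_1$. Shortest paths from $\sigma_0$ to $\sigma_1$ avoid $\tilde o$, so each passes above or below it, and the side is preserved under uniform limits. Let $X^+$ (resp.\ $X^-$) be the set of $x$ for which there are a minimising chain from $x$ to $x+j$ with $|x_1-x|\le2$ and a shortest path from $\sigma_0(x)$ to $\sigma_1(x_1)$ passing above (resp.\ below) $\tilde o$. These sets are closed and cover $\R$. By periodicity, $X^+\subset[-C,\infty)$ and $X^-\subset(-\infty,C]$, with $C$ independent of $m,j$. So there is $x\in X^+\cap X^-$, and $|x|\le C$.

Let $y^\pm$ be the two corresponding values of $x_1$. Let $z+j$ be the penultimate term of a minimising chain from $x$ to $x+j$, with $|z-x|\le2$. Write $F=F_{m,j}$. For all $t\in\R$,
\begin{align*}
F(x)+F(t)&\le K_m(x,t+j)+K_m(t,x+j)\\
&\le2F(x)+K(z,t)-K(z,x)+K(t,y^\pm)-K(x,y^\pm).
\end{align*}
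Hence $t=x$ minimises $K(z,t)+K(t,y^\pm)$ up to the error $\osc F$.

Suppose that $\osc F_{m,j}\to0$ along a sequence. Pass to a limit of $z,x,y^\pm$ and of the two paths. Take a shortest path from $\sigma_{-1}(z)$ to $\sigma_0(x)$. Followed by either limit path, it is still a shortest path, hence a geodesic. So the two limit paths coincide. This is absurd, because they pass on different sides of $\tilde o$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torus}]
The functions $K_m(x,y+j)-K_m(0,j)$, with $0\le j\le m$, lie in a compact subset of $C([0,2]^2)$. By the pigeonhole principle there are $j_m\ne j_m'$ in $\{0,\dots,m\}$ such that, along a subsequence $m\to\infty$, the two corresponding functions converge to the same limit $H$. By Lemma \ref{lem:osc}, the periodic function $H(x,x)$ is not constant. Let $x^*\in[0,1]$ be a maximum point. Then $H(x^*+\cdot,x^*+\cdot)$ satisfies the hypotheses of Lemma \ref{lem:trap}.

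The strip between $\sigma_0$ and $\sigma_m$ is the surface $P$ of case (B) for an $m$-fold cyclic covering of $Y$. With base point $x^*$, we have $H_s(x,y)=K_m(x^*+x,x^*+y+s)$. Additive constants do not affect minimality. So, for large $m$ in the subsequence, Proposition \ref{prop:criterion} applies with $j=j''=j_m$ and $j'=j_m'$. We conclude by Lemma \ref{lem:cover}.
\end{proof}

\section{Closed geodesics on cyclic coverings of the sphere}\label{sec:sphere}

\begin{prop}\label{prop:sphere}
Let the cone surface $Y$ be a sphere whose cone points are all tips. Suppose that it has a sharp tip $p$ and two other tips $q_0,q_1$ whose angles satisfy $\theta_0+\theta_1<\pi$. Then $Y$ is chaotic.
\end{prop}

Let $n$ be a large even integer, and let $Y_n\to Y$ be the $n$-fold cyclic covering branched at $q_0$ and $q_1$. It is a sphere with $n$ sharp tips over $p$. We look for a disc in $Y_n$ to which Proposition \ref{prop:disc} applies. The difficulty is that shortest curves can pass through the two points of angles $n\theta_0$ and $n\theta_1$. We will prevent this by imposing linear conditions on a closed form, using the following consequence of the Borsuk--Ulam theorem.

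\begin{thm}[Krein, Krasnosel'skii and Milman; see {\cite[Lemma IV.2.3]{Kato}}]\label{thm:KKM}
If $E_1,E_2$ are subspaces of a finite-dimensional normed space and $\dim E_1>\dim E_2$, there is $e\in E_1$ with $\|e\|=\dist(e,E_2)=1$.
\end{thm}

Let $X\to Y_n$ be the double covering branched at the $n$ points over $p$, and $\iota$ its involution. The fixed points of $\iota$ are tips, because $p$ is sharp. We have $\dim H^1(X,\R)=n-2$. Since $X/\iota$ is a sphere, $\iota$ acts as $-1$ on $H_1(X,\R)$. Fix a rectifiable simple arc $\Gamma\subset Y$ from $q_0$ to $q_1$ which avoids the other cone points, and one lift $\Gamma_n\subset Y_n$. The preimage of $\Gamma_n$ in $X$ consists of two arcs, $\Gamma'$ and $\iota\Gamma'$.

By a \emph{form} $\omega=du$ we mean a Lipschitz function $u$ on the universal covering $\widetilde X$, modulo constants, such that $u\circ S-u$ is constant for every deck transformation $S$. A form can be integrated along paths and has a class $[\omega]\in H^1(X,\R)$. Every class occurs, since it contains a smooth closed form vanishing near the cone points. Let $\|\omega\|$ be the Lipschitz constant of $u$. If $\|\omega\|\le1$, the \emph{defect}
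\[
\Delta(\gamma)=\ell(\gamma)-\int_\gamma\omega
\]
of a path is non-negative and additive under concatenation.

\begin{lem}\label{lem:guard}
For large $n$ there are $\delta>0$ and bounded linear functionals $\lambda_1,\dots,\lambda_\nu$ on forms, with $\nu<n-2$, which have the following property. If $\|\omega\|\le1$ and all $\lambda_i(\omega)$ vanish, then every non-contractible loop meeting $\Gamma'$ has defect at least $\delta$.
\end{lem}

\begin{proof}
Fix $\psi$ with $\theta_0+\theta_1<\psi<\pi$. Let $z\in\Gamma'$ have angle $\Theta$, where $\Theta=2\pi$ unless $z$ is an end. Take polar coordinates \eqref{eq:polar} at $z$, pulled back from $Y$. In the disc $U=\{\rho\le r\}$, let $Q$ consist of $\lceil\Theta/\psi\rceil$ equally spaced points of the circle $\rho=r\cos(\psi/2)$. In the flat model, each point of $\partial U$ is joined to $Q$ by a segment of length at most $r\sin(\psi/2)$.

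Require a primitive of $\omega$ on $U$ to be constant on $Q$. This amounts to at most $\Theta/\psi$ linear conditions. If $\|\omega\|\le1$, the primitive then oscillates by at most $2r\sin(\psi/2)+o(r)$ on $\partial U$. Put $\delta_z=\frac r2(1-\sin(\psi/2))$. A non-contractible loop passing within distance $\delta_z$ of $z$ contains an arc in $U$, with ends on $\partial U$, of length at least $2r-2\delta_z-o(r)$. The defect of this arc is at least $2\delta_z-o(r)$, which exceeds $\delta_z$ for small $r$.

The choice of $r$, and thus of $\delta_z$, depends only on the image of $z$ in $Y$ and not on $n$. By compactness of $\Gamma$, the arc $\Gamma'$ is covered by the balls $B(z,\delta_z)$ centred at its two ends and at a number of regular points which is independent of $n$. The total number of conditions is at most $n(\theta_0+\theta_1)/\psi+C$, with $C$ independent of $n$. This is less than $n-2$ for large $n$.
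\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sphere}]
Fix $n$, $\delta$ and $\lambda=(\lambda_1,\dots,\lambda_\nu)$ as in Lemma \ref{lem:guard}.

\emph{Step 1: choice of the form.} Let $E\subset H^1(X,\R)\times\R^\nu$ be the image of the bounded map $\omega\mapsto([\omega],\lambda(\omega))$, with the quotient norm. Put $E_1=E\cap(H^1\times\{0\})$ and $E_2=E\cap(\{0\}\times\R^\nu)$. Then
\[
\dim E_1\ge\dim E-\nu>\dim E-(n-2)=\dim E_2.
\]
Take $e$ as in Theorem \ref{thm:KKM}. The quotient norm is attained, by the Ascoli--Arzel\`a theorem. So there is a form $\omega$ with $\|\omega\|=1$ and $\lambda(\omega)=0$ such that every form in the class $\xi=[\omega]$ has norm at least $1$.

\emph{Step 2: loops of small defect.} Suppose that $\int_\gamma\omega\le\kappa\,\ell(\gamma)$ for all loops, with $0<\kappa<1$. Fix $x_0\in\widetilde X$. Then
\[
u(x)=\inf_S\big(\xi(S)+\kappa\,d(x,Sx_0)\big),
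\]
where $S$ runs over the deck group, is finite and defines a form of class $\xi$ and norm at most $\kappa$. This contradicts Step 1. So there are loops with $\Delta/\ell$ arbitrarily small. Iterating and subdividing them, we find arbitrarily long paths of arbitrarily small defect. Since $X$ is compact, these contain subpaths of length at least $1$ with arbitrarily close ends. Closing up such a subpath shows that the set
\[
\mathcal K=\Big\{\text{loops }\gamma:\ \int_\gamma\omega>0,\ \Delta(\gamma)\le\delta/2\Big\}
\]
is not empty.

For a path $\gamma$, let $\gamma^*$ be $\iota\gamma$ traversed backwards. If $\gamma$ is a loop, $\gamma^*$ is homologous to it, so $\mathcal K$ is invariant under $\gamma\mapsto\gamma^*$. By Lemma \ref{lem:guard}, the loops of $\mathcal K$ avoid $\Gamma'$, and hence also $\iota\Gamma'$.

\emph{Step 3: a simple closed geodesic.} The set $\mathcal K$ is closed under uniform limits of loops of bounded length, so it has a shortest element $\gamma$. Shortening a loop within its homotopy class keeps it in $\mathcal K$. Thus every shortest element is locally shortest. All cone points outside $\Gamma'\cup\iota\Gamma'$ are tips, so every shortest element is a closed geodesic of $X^*$.

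The loop $\gamma$ is simple. Otherwise it would split into two shorter loops of defect at most $\delta/2$, and one of them would be in $\mathcal K$. We claim that $\gamma$ is also disjoint from $\iota\gamma$. If not, $\gamma$ is the concatenation of an arc $\gamma_1$ from a point $x$ to $\iota x\ne x$ and an arc $\gamma_2$ from $\iota x$ to $x$. The arc $\gamma_2^*$ has the same ends and the same length as $\gamma_2$. The cycle $\gamma_2-\gamma_2^*=\gamma_2+\iota\gamma_2$ is $\iota$-invariant, so it vanishes in $H_1(X,\R)$. Hence $\gamma_1\gamma_2^*$ is another shortest element of $\mathcal K$, and therefore a geodesic. This forces $\gamma_2^*=\gamma_2$. The midpoint of $\gamma_2$ is then fixed by $\iota$, so it is a tip, which is a contradiction.

\emph{Step 4: the disc.} By Step 3, $\gamma$ projects to a simple closed geodesic of $Y_n$ disjoint from $\Gamma_n$. Let $D$ be the disc which it bounds on the side not containing $\Gamma_n$. All cone points of $D$ are tips. If $D$ contained at most one point over $p$, its preimage in $X$ would consist of discs, and $\gamma$ would be contractible. So $D$ contains two sharp tips. We conclude by Proposition \ref{prop:disc} and Lemma \ref{lem:cover}.
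\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We regard $M$ as a cone surface with angles $\theta_j=(2-\al_j)\pi$, and use Lemmas \ref{lem:jacobi} and \ref{lem:cover} throughout. If $\al_j>1$, then $c_j$ is a sharp tip, and a branch point of degree two over it is a tip. If $\al_j=1$, such a branch point is regular.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $M$ is a plane and $N\ge3$. The double covering branched at three centres is a once-punctured torus whose cone points are tips, so Proposition \ref{prop:torus} applies. If $M$ is neither a plane nor a sphere, its universal covering is a plane with infinitely many centres, and the same argument works there.

Suppose that $M$ is a plane and $N=2$, with $\al_2>1$. If $\al_1>1$, apply Proposition \ref{prop:disc} to $M$. If $\al_1=1$, apply it to the double covering branched at $c_1$, which is a plane with two sharp tips over $c_2$.

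Finally, let $M$ be a sphere and $N\ge4$. The double covering branched at four centres is a torus whose cone points are tips. By \eqref{eq:threshold}, either there is a fifth centre or one of the four is not Newtonian. So this torus has a tip, and Proposition \ref{prop:torus} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Every centre is a tip, so this is a case of Proposition \ref{prop:torus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
In case a), $c_1$ is sharp and $\theta_2+\theta_3<\pi$, so Proposition \ref{prop:sphere} applies to $M$.

In case b) we have $\theta_2+2\theta_3<\pi$. The double covering branched at $c_1$ and $c_3$ is a sphere whose cone points are tips. It has two sharp tips of angle $\theta_2$ and one of angle $2\theta_3$, so Proposition \ref{prop:sphere} applies to it.

In case c) we have $k_j\theta_j\le2\pi$ for $(k_1,k_2,k_3)=(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. These are the branching orders of the quotient of a torus by a rotation of order $3$, $4$ or $6$. Hence a torus covers $M$ with local degree $k_j$ over $c_j$. Since $\sum\al_j>4$, one of the inequalities $k_j\theta_j\le2\pi$ is strict. So the torus has a tip, and Proposition \ref{prop:torus} applies.

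Assume now $\sum\al_j\ge\frac{13}3$. If $\al_1\ge\frac43$, we are in case c). If $1<\al_1<\frac43$, we are in case a). If $\al_1=1$, then $\al_3\ge\frac53$ and $\al_2>\frac43$, which is case c) again.
\end{proof}

\begin{rem}
The proof of a) does not extend to $\al_1=1$. The fixed points of $\iota$ are then regular, and the geodesic of Section \ref{sec:sphere} may project to a solution which collides with $c_1$ and is reflected. Even when it avoids $c_1$, it may enclose just two Newtonian centres, which do not force chaos.
\end{rem}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For the plane with two Newtonian centres, take \eqref{eq:flat} with $c_{1,2}=(\pm1,0)$ and $h>0$. In elliptic coordinates, after a time change, the radial variable satisfies $\xi''=(2h\cosh\xi+m_1+m_2)\sinh\xi$. The only solution bounded on $\R$ is $\xi=0$, the collision orbit on the segment between the centres. So $\mathcal E_h$ has no non-empty compact invariant set.

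In the other cases we use the following fact. By Ruelle's inequality, an ergodic measure of positive entropy on a compact subset of $\mathcal E_h$ is hyperbolic. Its typical geodesics are therefore non-periodic and carry no non-zero normal Jacobi field bounded on $\R$.

For the plane with $N=1$ and the sphere with $N\le2$, take $g$ and $V$ rotationally symmetric. Along a geodesic which stays in a compact set and is not a parallel, the normal component of the Killing field is a non-zero bounded Jacobi field. So the entropy vanishes.

There remains the sphere with $\sum\al_j=4$. For distinct points $c_j\in\mathbb C$, the flat metric $G=\prod_j|z-c_j|^{-\al_j}|dz|^2$ is smooth at infinity. Near $c_j$ it equals $|w|^{-\al_j}|dw|^2$ in a suitable holomorphic coordinate $w$. Choose a smooth conformal metric $g$ which equals $|dw|^2$ near each centre, and put $V=-G/g$ and $h=0$. Then \eqref{eq:V} holds, $h>\sup V$, and $G$ is the Jacobi--Maupertuis metric. The unit normal to any geodesic is a bounded Jacobi field, so the entropy vanishes again.
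\end{proof}

\begin{thebibliography}{99}

\bibitem{Ang} S.~B. Angenent, \emph{Monotone recurrence relations, their Birkhoff orbits and topological entropy}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 15--41.

\bibitem{Ban} V.~Bangert, \emph{Mather sets for twist maps and geodesics on tori}, Dynamics Reported \textbf{1} (1988), 1--56.

\bibitem{BC} S.~Baranzini and G.~M. Canneori, \emph{Chaotic phenomena for generalised $N$-centre problems}, arXiv:2307.09098.

\bibitem{BC2} S.~Baranzini and G.~M. Canneori, \emph{Scattering dynamics and chaotic motions in a relativistic two-centre problem}, arXiv:2607.20099.

\bibitem{Bol} S.~V. Bolotin, \emph{Nonintegrability of the $n$-centre problem for $n>2$}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1984), no.~3, 65--68.

\bibitem{BK1} S.~V. Bolotin and V.~V. Kozlov, \emph{Topology, singularities and integrability in Hamiltonian systems with two degrees of freedom}, Izv. Math. \textbf{81} (2017), 671--687.

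\bibitem{BK} S.~V. Bolotin and V.~V. Kozlov, \emph{Topological approach to the generalized $n$-centre problem}, Russian Math. Surveys \textbf{72} (2017), 451--478; arXiv:1705.04671.

\bibitem{BR} S.~V. Bolotin and P.~H. Rabinowitz, \emph{Some geometrical conditions for the existence of chaotic geodesics on a torus}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 1407--1428.

\bibitem{Bow} R.~Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{153} (1971), 401--414.

\bibitem{Cas} R.~Castelli, \emph{Topologically distinct collision-free periodic solutions for the $N$-center problem}, Arch. Ration. Mech. Anal. \textbf{223} (2017), 941--975.

\bibitem{GK} E.~Glasmachers and G.~Knieper, \emph{Minimal geodesic foliation on $T^2$ in case of vanishing topological entropy}, arXiv:1101.1660.

\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

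\bibitem{Kat} A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem{KM} A.~Katok and L.~Mendoza, \emph{Dynamical systems with nonuniformly hyperbolic behavior}, supplement to A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{KK} M.~Klein and A.~Knauf, \emph{Classical planar scattering by Coulombic potentials}, Springer, 1992.

\bibitem{LY} Z.~Lian and L.-S. Young, \emph{Lyapunov exponents, periodic orbits, and horseshoes for semiflows on Hilbert spaces}, J. Amer. Math. Soc. \textbf{25} (2012), 637--665.

\bibitem{LS} Y.~Lima and O.~Sarig, \emph{Symbolic dynamics for three-dimensional flows with positive topological entropy}, J. Eur. Math. Soc. \textbf{21} (2019), 199--256.

\bibitem{Mas} D.~Massart, \emph{Stable norms of surfaces: local structure of the unit ball at rational directions}, Geom. Funct. Anal. \textbf{7} (1997), 996--1010.

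\bibitem{Mat} J.~N. Mather, \emph{Variational construction of orbits of twist diffeomorphisms}, J. Amer. Math. Soc. \textbf{4} (1991), 207--263.

\bibitem{Sch} J.~P. Schr\"oder, \emph{Tonelli Lagrangian systems on the 2-torus and topological entropy}, arXiv:1308.6518.

\end{thebibliography}

\end{document}
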